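\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rand}{\partial X}
\newcommand{\Frand}{\partial^F X}
\newcommand{\Lim}{L_\Gamma}
\newcommand{\bv}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\is}{\operatorname{Is}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem*{thE}{Theorem E}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{ex}{Example}

\title{\sc Generalized conformal densities from finite orbital sums}
\author{Claude}
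\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a discrete isometry group of a product of locally compact Hadamard spaces, with two elements that are independent and of rank one in every factor. We give a short proof of G.~Link's theorem that every regular slope with positive exponent of growth carries a generalized conformal density. The density is a limit of finite orbital sums, selected by the pigeonhole principle. The proof needs no Poincar\'e series, no auxiliary function of Patterson, and no concavity of the exponent of growth. Concavity follows afterwards, as do the other main results of Link's paper.
\end{abstract}

\section{Introduction}

Let $X=X_1\times\cdots\times X_r$ be a product of locally compact Hadamard spaces, with the $\ell^2$-metric and a base point $o$. Throughout, $\Gamma<\is(X_1)\times\cdots\times\is(X_r)$ acts properly discontinuously and contains elements $g,h$ whose components $g_i,h_i$ are independent rank one isometries for every $i$. We record distances by the vectors
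\[ H(x,y)=\big(d_1(x_1,y_1),\ldots,d_r(x_r,y_r)\big),\qquad H_\gamma=H(o,\gamma o).\]
The speeds of a geodesic ray in the $r$ factors form its \emph{slope}, an element of $E=\{\theta\in\RR^r_{\ge0}:\|\theta\|=1\}$. Slopes in $E^+=E\cap\RR^r_{>0}$ are called \emph{regular}. The boundary points of slope $\theta$ form a closed $\Gamma$-invariant set $\rand_\theta\subset\rand$, so the limit set $\Lim=\overline{\Gamma o}\cap\rand$ is partitioned by slope.

The conformal density of S.~J.~Patterson \cite{Pat} and D.~Sullivan \cite{Sul} sees only one piece of this partition; for symmetric spaces this phenomenon goes back to P.~Albuquerque \cite{Alb}. After work of M.~Burger \cite{Bur}, densities that reach the other pieces were introduced for symmetric spaces by J.-F.~Quint \cite{QPS} and G.~Link \cite{L04}. Link treated the present setting in \cite{L}, from which we take the next two definitions.

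\begin{df}\label{growth}
The \emph{exponent of growth} of slope $\theta\in E$ is
\[ \delta_\theta(\Gamma)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\ln\#\Big\{\gamma\in\Gamma:\ n-1\le\|H_\gamma\|<n,\ \Big\|\frac{H_\gamma}{\|H_\gamma\|}-\theta\Big\|<\eps\Big\}.\]
\end{df}

This is the formula of \cite[Section 4]{L}. Counting in balls instead of shells gives the same number whenever either number is positive. We put $\Psi(t\theta)=t\delta_\theta(\Gamma)$ for $t>0$, and $\Psi=-\infty$ outside $\RR^r_{\ge0}$. A vector $b\in\RR^r$ is \emph{tangent} to $\Psi$ at $\theta$ if $\Psi\le\langle b,\cdot\rangle$, with equality at $\theta$.

A point $\tilde\eta\in\rand_\theta$ has a projection $\eta_i\in\rand_i$ whenever $\theta_i>0$. Its \emph{Busemann vector} $\bv_{\tilde\eta}(x,y)$ has the Busemann functions $\beta_{\eta_i}(x_i,y_i)$ in these coordinates and $0$ in the others.

\begin{df}\label{density}
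Let $\theta\in E$ and $b\in\RR^r$, with $b_i=0$ whenever $\theta_i=0$. A \emph{$(b,\theta)$-density} is a family $(\mu_x)_{x\in X}$ of finite positive Borel measures such that, for all $x\in X$ and $\gamma\in\Gamma$,
\begin{enumerate}
\item[(i)] $\emptyset\ne\supp\mu_x\subset\Lim\cap\rand_\theta$,
\item[(ii)] $\gamma_*\mu_x=\mu_{\gamma x}$,
\item[(iii)] $d\mu_x(\tilde\eta)=\e^{\langle b,\bv_{\tilde\eta}(o,x)\rangle}\,d\mu_o(\tilde\eta)$.
\end{enumerate}
\end{df}

Our aim is a simple proof of the central result of \cite{L}, the existence of such densities. We keep the lettering of that paper.

\begin{thB}
Let $\theta\in E^+$ satisfy $0\le\delta_\theta(\Gamma)<\infty$.
\begin{enumerate}
\item[\rm(a)] For every $\eps>0$ there is a $(b,\theta)$-density, for some $b\in\RR^r$ with $\langle b,\theta\rangle<\delta_\theta(\Gamma)+\eps$.
\item[\rm(b)] For every $b$ tangent to $\Psi$ at $\theta$ there is a $(b,\theta)$-density.
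\end{enumerate}
\end{thB}

Part (a) contains Theorem B of \cite{L}, which asserts existence when $\delta_\theta(\Gamma)>0$. The exponent is treated there as a real number, and Theorem C below shows that its finiteness is necessary. Part (b) is the more precise statement given by Link's construction.

That construction has three ingredients. The concavity of $\Psi$, a main result of \cite{L16} modelled on \cite{QDiv}, supplies a tangent vector. A Poincar\'e series is then modified by a term that penalizes unwanted slopes. Finally, Patterson's auxiliary function makes the series diverge. For Lie groups, Quint's existence theorem has since been extended to partial flag manifolds in \cite{KOW}, and D.~M.~Kim and A.~Zimmer \cite{KZ} have used Patterson's method to obtain measures on a larger boundary, with no slope prescribed.

We use none of the three ingredients. We give $\gamma o$ the weight $\e^{-\langle b,H_\gamma\rangle}$ if $H_\gamma$ lies in a Euclidean ball far out in the desired direction, and weight $0$ otherwise. The slope is then automatically correct, and (iii) can fail only near the boundary of the ball. The pigeonhole principle provides balls for which this error is negligible. It requires only local tangency, which we obtain at a slope near $\theta$ by touching the graph of $\Psi$ with a paraboloid. The resulting density is then moved to the slope $\theta$. This also covers slopes with $\delta_\theta(\Gamma)>0$ at which no tangent vector exists; they do occur (Example~\ref{trees}), and the argument in \cite{L} does not reach them.

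The individual devices are classical. The pigeonhole argument is the one that finds F\o lner sets under subexponential growth, used by J.~F.~Plante \cite{Pla} to produce invariant measures. Limits of finite orbital sums were used to obtain conformal densities in negative curvature by T.~Roblin \cite{Rob}; see also \cite[Section 4.2]{PPS}. Touching by paraboloids is standard in nonsmooth analysis \cite[Chapter 1]{CLSW}. The change of slope rests on Link's splitting of the regular limit set \cite{L16}, which we reprove. Beyond basic facts on Hadamard spaces, we quote only the properties of rank one isometries in Lemma~\ref{rankone}.

For completeness we also prove the four other main results of \cite{L}. The first is stated for all directions at once, as in \cite[Th\'eor\`eme 8.1]{QPS}.

\begin{thC}
If there is a $(b,\theta)$-density with $\theta\in E^+$, then $\Psi\le\langle b,\cdot\rangle$. In particular $\delta_\theta(\Gamma)\le\langle b,\theta\rangle$.
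\end{thC}

For $\theta\in E^+$, a point $\tilde\eta\in\rand_\theta$ is a \emph{radial limit point} if some sequence $\gamma_no$ converges to it with $\gamma_{n,i}o_i$ at bounded distance from the ray from $o_i$ to $\eta_i$, for every $i$.

\begin{thD}
If $\theta\in E^+$ and the radial limit points have positive measure for a $(b,\theta)$-density, then $\delta_\theta(\Gamma)=\langle b,\theta\rangle$.
\end{thD}

\begin{thE}
If $\theta\in E^+$ and $\delta_\theta(\Gamma)>0$, then no $(b,\theta)$-density has an atom at a radial limit point.
\end{thE}

\begin{thA}
Suppose that the critical exponent $\delta(\Gamma)$ is finite. Then exactly one $\theta^*\in E$ satisfies $\delta_{\theta^*}(\Gamma)=\delta(\Gamma)$. The set $\Lim\cap\rand_{\theta^*}$ carries a $\Gamma$-invariant conformal density of dimension $\delta(\Gamma)$, and it supports every density obtained by the classical Patterson--Sullivan construction.
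\end{thA}

Section~\ref{prelim} fixes notation. Sections~\ref{products} and~\ref{exponent} contain the facts we need about the limit set and about $\Psi$, and Section~\ref{construction} proves Theorem B. The remaining sections are not used in that proof: Section~\ref{properties} treats Theorems C, D and E, and Section~\ref{classical} treats concavity and Theorem A.

\section{Preliminaries}\label{prelim}

Let $Y$ be a locally compact Hadamard space; see \cite{Bal,BH} for the following facts. The space $\overline Y=Y\cup\partial Y$ is compact and metrizable in the cone topology. We write $\sigma_{x,\xi}$ for the ray from $x\in Y$ to $\xi\in\partial Y$. If $z_n\to\xi$ and the distances $d(z_n,\sigma_{x,\xi_n})$ are bounded, then $\xi_n\to\xi$.

The function $z\mapsto d(x,z)-d(y,z)$ extends continuously to $\overline Y$, and its value at $\xi\in\partial Y$ is the Busemann function $\beta_\xi(x,y)$. The functions $d(x,\cdot)$ and $\beta_\xi(x,\cdot)$ are $1$-Lipschitz and agree on $\sigma_{x,\xi}$, so
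\begin{equation}\label{bus}
d(y,\sigma_{x,\xi})<c\quad\Longrightarrow\quad|d(x,y)-\beta_\xi(x,y)|\le2c.
\end{equation}

A geodesic line has \emph{rank one} if it bounds no flat half-plane. An isometry $h$ has \emph{rank one} if it translates such a line by a positive amount, from the endpoint $h^-$ towards the endpoint $h^+$. Two rank one isometries are \emph{independent} if their four endpoints are distinct.

\begin{lem}[{\cite[Lemmas III.3.1 and III.3.3]{Bal}}]\label{rankone}
Let $h$ be a rank one isometry of $Y$.
\begin{enumerate}
\item[\rm(a)] As $n\to\infty$, $h^n\to h^+$ uniformly on compact subsets of $\overline Y\setminus\{h^-\}$.
\item[\rm(b)] Every $\zeta\in\partial Y\setminus\{h^+\}$ is joined to $h^+$ by a rank one geodesic.
\item[\rm(c)] The endpoints of a rank one geodesic $\sigma$ have neighborhoods $U^-,U^+$ in $\overline Y$ such that all geodesics from $U^-$ to $U^+$ pass within a fixed distance of $\sigma(0)$.
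\end{enumerate}
\end{lem}

\section{The limit set in a product}\label{products}

We return to $X$. The projections identify $\rand_\theta$ equivariantly with $\prod_{\theta_i>0}\rand_i$. A sequence $z_n$ in $X$ converges to $\tilde\eta\in\rand_\theta$ if and only if $d(o,z_n)\to\infty$, $H(o,z_n)/d(o,z_n)\to\theta$, and $z_{n,i}\to\eta_i$ whenever $\theta_i>0$. For regular $\theta$ we write $\tilde\eta=(\eta,\theta)$, where $\eta$ lies in the \emph{Furstenberg boundary} $\Frand=\rand_1\times\cdots\times\rand_r$. We put $g^+=(g_1^+,\ldots,g_r^+)\in\Frand$.

\begin{lem}\label{minimal}
Every non-empty closed $\Gamma$-invariant set $M\subset\Frand$ contains $\Gamma g^+$.
\end{lem}

\begin{proof}
Let $\eta\in M$. By Lemma~\ref{rankone}(a), $h^n\eta$ converges to a point $\eta'\in M$ with $\eta_i'\in\{h_i^+,h_i^-\}$ for all $i$. By independence, $g^n\eta'\to g^+$.
\end{proof}

\begin{lem}\label{visible}
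Let $(y_n)$ be a sequence in $X$. After passing to a subsequence, there are $\omega\in\Gamma g^+$, a neighborhood $U\subset\Frand$ of $\omega$ and $c>0$ such that
\[ d_i(o_i,\sigma_{y_{n,i},\eta_i})<c\qquad\text{for all $n$, all $i$ and all $\eta\in U$.}\]
\end{lem}

\begin{proof}
We may assume that $y_{n,i}\to\zeta_i\in\overline X_i$ for each $i$. The points $h_i^kg_i^+$, $k\in\NN$, converge to $h_i^+$ without reaching it, so they are pairwise distinct. Hence for some $k$ the point $\omega=h^kg^+$ has $\omega_i\ne\zeta_i$ for all $i$. If $\zeta_i\in X_i$, then $(y_{n,i})$ is bounded and the $i$-th estimate is trivial. Otherwise it follows from Lemma~\ref{rankone}(b) and (c), applied to $h_i^kg_ih_i^{-k}$.
\end{proof}

The next statement is Link's splitting theorem \cite[Theorem B]{L16}.

\begin{prp}\label{split}
Let $\theta,\theta'\in E^+$ and $\Lim\cap\rand_\theta\ne\emptyset$. If $(\xi,\theta')\in\Lim$, then $(\xi,\theta)\in\Lim$.
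\end{prp}

\begin{proof}
The set $M=\{\eta:(\eta,\theta)\in\Lim\}$ contains $\Gamma g^+$ by Lemma~\ref{minimal}. Let $\gamma_no\to(\xi,\theta')$ and apply Lemma~\ref{visible} to $y_n=\gamma_n^{-1}o$. Then the ray from $o_i$ to $\gamma_{n,i}\omega_i$ passes within distance $c$ of $\gamma_{n,i}o_i$, which tends to $\xi_i$. Thus $\gamma_n\omega\to\xi$, and $\xi\in M$.
\end{proof}

\section{The exponent of growth}\label{exponent}

Let $Q(v,\eps)\subset\RR^r$ be the closed ball with center $v$ and radius $\eps$. For a compact set $Q\subset\RR^r\setminus\{0\}$ and a continuous function $f$ on $\RR^r$, positively homogeneous of degree one, put
\[ \Phi_f(Q)=\limsup_{t\to\infty}\frac1t\ln\sum_{\gamma:\,H_\gamma\in tQ}\e^{-f(H_\gamma)}.\]
The sums are finite by proper discontinuity. We write $\Phi_b$ when $f=\langle b,\cdot\rangle$. Definition~\ref{growth} can be restated as
\begin{equation}\label{psi}
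\Psi(v)=\inf_{\eps>0}\Phi_0\big(Q(v,\eps)\big)\qquad(v\ne0).
\end{equation}
Indeed, by homogeneity it suffices to consider $v=\theta\in E$. For large $n$, the $n$-th shell in Definition~\ref{growth} lies in $nQ(\theta,2\eps)$. Conversely, $tQ(\theta,\eps)$ is covered by $O(t)$ such shells, with $3\eps$ in place of $\eps$ and $|n-t|\le\eps t+1$.

By \eqref{psi}, $\Psi$ is upper semi-continuous. Moreover $\Psi(v)\ge0$ if $H_{\gamma_n}/t_n\to v$ for some $\gamma_n\in\Gamma$ and $t_n\to\infty$, and $\Psi(v)=-\infty$ otherwise. In particular, $\delta_\theta(\Gamma)\ge0$ implies $\Lim\cap\rand_\theta\ne\emptyset$.

\begin{lem}\label{bounds}
We have $\Phi_f(Q)\le\max_Q(\Psi-f)$, and $\Phi_f(Q)\ge\Psi(v)-f(v)$ for every interior point $v$ of $Q$.
\end{lem}

\begin{proof}
By \eqref{psi} and the continuity of $f$, the numbers $\Phi_f(Q(v,\eps))$ decrease to $\Psi(v)-f(v)$ as $\eps\to0$. This gives the second inequality. For the first, cover $Q$ by finitely many small balls and use $\Phi_f(Q'\cup Q'')=\max\{\Phi_f(Q'),\Phi_f(Q'')\}$.
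\end{proof}

We call $b\in\RR^r$ \emph{locally tangent} to $\Psi$ at $u\ne0$ if
\[ \Psi(u)=\langle b,u\rangle\qquad\text{and}\qquad\Psi(v)\le\langle b,v\rangle+o(\|v-u\|)\quad\text{as }v\to u.\]

\begin{lem}\label{touch}
Let $F$ be differentiable at $u\ne0$. If $\Psi-F$ has a finite local maximum at $u$, then $b=\nabla F(u)$ is locally tangent to $\Psi$ at $u$.
\end{lem}

\begin{proof}
We have $\Psi(v)\le\Psi(u)+\langle b,v-u\rangle+o(\|v-u\|)$. Taking $v=(1+s)u$, with $s\to0$ from both sides, gives $\Psi(u)=\langle b,u\rangle$.
\end{proof}

\section{The construction of $(b,\theta)$-densities}\label{construction}

Let $b$ be locally tangent to $\Psi$ at $u$. For $t>0$ and $\rho\in\RR$ consider the finite sum
\[ V_t(\rho)=\sum_{\gamma:\,\|H_\gamma-tu\|\le\rho}\e^{-\langle b,H_\gamma\rangle}.\]

\begin{lem}\label{pigeon}
For every integer $n\ge1$ there are $t\ge n$ and $\rho\in[0,t/n]$ with
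\[ V_t(\rho+n)<\Big(1+\frac1n\Big)V_t(\rho-n).\]
\end{lem}

\begin{proof}
Put $\phi(\eps)=\Phi_b(Q(u,\eps))=\limsup_{t\to\infty}\frac1t\ln V_t(\eps t)$. Lemma~\ref{bounds} and local tangency give $0\le\phi(\eps)\le o(\eps)$ as $\eps\to0$. Suppose the assertion fails for some $n$, and let $\eps\le1/(2n)$ be small. Going from radius $\eps t$ to radius $2\eps t$ in steps of $2n$, we get
\[ V_t(2\eps t)\ge\Big(1+\frac1n\Big)^{\lfloor\eps t/(2n)\rfloor}V_t(\eps t)\qquad(t\ge n).\]
Hence $\phi(2\eps)\ge\frac{\eps}{2n}\ln(1+\frac1n)$, contradicting $\phi(2\eps)=o(\eps)$.
\end{proof}

\begin{prp}\label{main}
Let $b$ be locally tangent to $\Psi$ at $u$, with $b_i=0$ whenever $u_i=0$, and put $\theta=u/\|u\|$. Then there is a $(b,\theta)$-density.
\end{prp}

\begin{proof}
Take $t_n,\rho_n$ from Lemma~\ref{pigeon} and put $Z_n=V_{t_n}(\rho_n)$. The strict inequality in the lemma forces $Z_n>0$. With $D$ denoting a Dirac mass, define
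\[ \mu_x^n=\frac1{Z_n}\sum_{\gamma:\,\|H(x,\gamma o)-t_nu\|\le\rho_n}\e^{-\langle b,H(x,\gamma o)\rangle}D(\gamma o)\qquad(x\in X).\]
These measures satisfy $\gamma_*\mu^n_x=\mu^n_{\gamma x}$. Pass to a subsequence along which the probability measures $\mu_o^n$ converge weakly on $\overline X$ to a measure $\mu_o$.

Every $z\in\supp\mu_o^n$ satisfies $\|H(o,z)/t_n-u\|\le1/n$. So these finite supports accumulate only on $\Lim\cap\rand_\theta$, and this set carries $\mu_o$. Together with $\rand_\theta$ they form a compact subset of $X\cup\rand_\theta$. The function
\[ \varphi_x(z)=\e^{\langle b,H(o,z)-H(x,z)\rangle}\]
extends continuously to $X\cup\rand_\theta$ by $\varphi_x(\tilde\eta)=\e^{\langle b,\bv_{\tilde\eta}(o,x)\rangle}$. Therefore $\varphi_x\mu_o^n$ converges weakly to $\mu_x:=\varphi_x\mu_o$. The family $(\mu_x)$ satisfies (i) and (iii).

Now let $n\ge d(o,x)$. The measures $\mu_x^n$ and $\varphi_x\mu_o^n$ are sums of the same terms over different sets of $\gamma$. Since $\|H(x,\gamma o)-H_\gamma\|\le d(o,x)$, these sets differ only where $\rho_n-n<\|H_\gamma-t_nu\|\le\rho_n+n$. Thus, in total variation,
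\[ \|\mu_x^n-\varphi_x\mu_o^n\|\le\e^{\|b\|d(o,x)}\,\frac{V_{t_n}(\rho_n+n)-V_{t_n}(\rho_n-n)}{Z_n}\le\frac{\e^{\|b\|d(o,x)}}n.\]
So $\mu_x^n\to\mu_x$ for every $x$, and (ii) passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (b) is the case $u=\theta$ of Proposition~\ref{main}.

For (a), use upper semi-continuity to choose a ball $Q=Q(\theta,R)\subset\RR^r_{>0}$ on which $\Psi<\Psi(\theta)+\eps$, and put $F(v)=\eps\|v-\theta\|^2/R^2$. The function $\Psi-F$ attains its maximum over $Q$ at some point $u$. It equals $\Psi(\theta)$ at the center and is smaller than $\Psi(\theta)$ on the boundary, so $u$ is an interior point. By Lemma~\ref{touch}, $b=\nabla F(u)$ is locally tangent to $\Psi$ at $u$, and
\[ \langle b,\theta\rangle=\langle b,u\rangle-2F(u)\le\Psi(u)<\delta_\theta(\Gamma)+\eps.\]
Proposition~\ref{main} yields a $(b,\theta')$-density with $\theta'=u/\|u\|\in E^+$. Push it forward by the homeomorphism $(\xi,\theta')\mapsto(\xi,\theta)$. This map commutes with $\Gamma$ and preserves Busemann vectors, and by Proposition~\ref{split} it takes limit points to limit points. The image is therefore a $(b,\theta)$-density.
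\end{proof}

The following example shows why part (a) cannot be deduced from part (b).

\begin{ex}\label{trees}
Let $\Gamma$ be free on $s_1,s_2,s_3$. Let $X_1$ be its Cayley tree, and let $X_2$ be the same tree with the $s_3$-edges stretched to length $2$. A reduced word of length $n$ with $k$ letters $s_3^{\pm1}$ has $H_\gamma=(n,n+k)$. The number of such words lies between $\binom nk3^{n-k}$ and $\binom nk2^k4^{k+1}3^{n-k}$. Hence
\[ \Psi(1,1)=\ln3,\qquad\Psi(1,1+s)\ge\ln3+s\ln\frac1{3s}\quad(0<s<1).\]
For $\theta=(1,1)/\sqrt2$ we thus have $\delta_\theta(\Gamma)>0$, but no vector is tangent to $\Psi$ at $\theta$. By Theorem C, every $(b,\theta)$-density has $\langle b,\theta\rangle>\delta_\theta(\Gamma)$. So $\eps$ cannot be dropped from Theorem B(a).
\end{ex}

\section{Properties of the densities}\label{properties}

The arguments of this section are Sullivan's shadow arguments \cite{Sul}, adapted to products as in \cite{L}. Fix a $(b,\theta)$-density $\mu$ with $\theta\in E^+$, and identify $\rand_\theta$ with $\Frand$. For $c>0$ define the shadow
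\[ S_c(\gamma)=\{\eta\in\Frand:\ d_i(\gamma_io_i,\sigma_{o_i,\eta_i})<c\ \text{ for all }i\}.\]
By (ii), (iii) and \eqref{bus}, every Borel set $A\subset S_c(\gamma)$ satisfies
\begin{equation}\label{distort}
\mu_o(\gamma^{-1}A)=\mu_{\gamma o}(A)\asymp\e^{\langle b,H_\gamma\rangle}\mu_o(A),
\end{equation}
where $\asymp$ means equality up to a bounded factor independent of $\gamma$ and $A$.

\begin{lem}[Shadow lemma]\label{shadow}
For each sufficiently large $c$ we have $\mu_o(S_c(\gamma))\asymp\e^{-\langle b,H_\gamma\rangle}$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
By \eqref{distort} it suffices to find $c$ with $\inf_\gamma\mu_o(\gamma^{-1}S_c(\gamma))>0$. If there is none, choose $\gamma_n$ with $\mu_o(\gamma_n^{-1}S_n(\gamma_n))<1/n$. Lemma~\ref{visible}, applied to $y_n=\gamma_n^{-1}o$, gives a neighborhood $U$ of a point of $\Gamma g^+$ that lies in $\gamma_n^{-1}S_n(\gamma_n)$ for infinitely many $n$. So $\mu_o(U)=0$. But $\supp\mu_o$ is $\Gamma$-invariant, hence contains $\Gamma g^+$ by Lemma~\ref{minimal}.
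\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $c$ as in Lemma~\ref{shadow}, and let $p\in\ZZ^r_{\ge0}$. If $H_\gamma\in p+[0,1]^r$ and $\eta\in S_c(\gamma)$, then $\gamma_io_i$ is within $2c+1$ of $\sigma_{o_i,\eta_i}(p_i)$ for each $i$. By proper discontinuity, the number of such $\gamma$ is bounded independently of $p$ and $\eta$. Summing Lemma~\ref{shadow}, we find that
\[ \sum_{\gamma:\,H_\gamma\in p+[0,1]^r}\e^{-\langle b,H_\gamma\rangle}\]
is bounded independently of $p$. For compact $Q$, the set $tQ$ meets $O(t^r)$ of these cubes. So $\Phi_b(Q)\le0$, and Lemma~\ref{bounds} gives $\Psi\le\langle b,\cdot\rangle$.
\end{proof}

For $W\subset E$ let $\Gamma_W$ be the set of $\gamma$ with $H_\gamma\ne0$ and $H_\gamma/\|H_\gamma\|\in W$.

\begin{cor}\label{converge}
Let $f$ be as in Section~\ref{exponent}. If $W\subset E$ is compact and $\Psi<f$ on $W$, then $\sum_{\gamma\in\Gamma_W}\e^{-f(H_\gamma)}<\infty$.
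\end{cor}

\begin{proof}
For $Q=[1,2]\cdot W$, Lemma~\ref{bounds} gives $\Phi_f(Q)<0$. The sets $nQ$, $n\ge1$, contain $H_\gamma$ for all but finitely many $\gamma\in\Gamma_W$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose equality fails. By Theorem C and upper semi-continuity, $\Psi<\langle b,\cdot\rangle$ on a compact neighborhood $W$ of $\theta$ in $E$. By Lemma~\ref{shadow} and Corollary~\ref{converge}, $\sum_{\gamma\in\Gamma_W}\mu_o(S_c(\gamma))<\infty$ for every large $c$. Each radial limit point of slope $\theta$ lies in infinitely many of these shadows, for some large integer $c$. By the Borel--Cantelli lemma such points form a null set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem E]
Let $(\eta,\theta)$ be a radial limit point, so that $\eta\in S_c(\gamma_n)$ for some $c$ and some sequence with $\gamma_no\to(\eta,\theta)$. Theorem C gives $\langle b,\theta\rangle>0$, hence $\langle b,H_{\gamma_n}\rangle\to\infty$. By \eqref{distort}, the numbers $\e^{\langle b,H_{\gamma_n}\rangle}\mu_o(\{\eta\})$ are bounded. So $\mu_o(\{\eta\})=0$.
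\end{proof}

\section{Concavity and the classical construction}\label{classical}

In this section we assume that the critical exponent $\delta=\delta(\Gamma)$ of the series $\sum_\gamma\e^{-s\|H_\gamma\|}$ is finite. Lemma~\ref{bounds} and Corollary~\ref{converge}, with $f=s\|\cdot\|$, show that $\delta=\max_E\Psi$. We first recover the concavity theorem of \cite{L16}.

\begin{prp}\label{concave}
For non-zero $v,w\in\RR^r_{\ge0}$ we have $\Psi(v+w)\ge\Psi(v)+\Psi(w)$.
\end{prp}

\begin{proof}
We may assume that $\Psi(v),\Psi(w)\ge0$. The vector $q=\lim H_{h^n}/n$ lies in $\RR^r_{>0}$ and has $\Psi(q)\ge0$. Fix $s>0$, put $p=v+w+sq$, and define
\[ F(a)=\sum_{i=1}^r\frac{(a_i-p_i)^2}{a_i}\qquad(a\in\RR^r_{>0}).\]
This function is convex, vanishes only at $p$, has compact sublevel sets, and satisfies $\|a\|\le F(a)+C$ with $C=2\sum_ip_i$. For $K>\delta$ we therefore have
\[ \Psi-KF\le\delta C-(K-\delta)F,\]
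so $\Psi-KF$ attains a finite maximum at some $u_K\in\RR^r_{>0}$. Let $b=K\nabla F(u_K)$. Lemma~\ref{touch}, Proposition~\ref{main} and Theorem C give $\Psi\le\langle b,\cdot\rangle$, with equality at $u_K$. Using the convexity of $F$, we obtain
\[ 0\le\Psi(v)+\Psi(w)\le\langle b,p\rangle\le\langle b,u_K\rangle-KF(u_K)=\Psi(u_K)-KF(u_K).\]
The two displays force $F(u_K)\to0$, hence $u_K\to p$, as $K\to\infty$. Upper semi-continuity gives $\Psi(v)+\Psi(w)\le\Psi(p)$, and then the claim as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{rankone}(a) and ping-pong, high powers of $g$ and $h$ generate a free group of rank two, so $\delta>0$. If two distinct slopes $\theta,\theta'$ maximized $\Psi$ on $E$, then Proposition~\ref{concave} would give $2\delta\le\Psi(\theta+\theta')\le\delta\|\theta+\theta'\|<2\delta$. So $\theta^*$ is unique.

The function $\Psi-\delta\|\cdot\|$ is maximal at $\theta^*$. Lemma~\ref{touch} and Proposition~\ref{main} thus give a $(\delta\theta^*,\theta^*)$-density. Expanding $d=\|H\|$ to first order shows that $\beta_{\tilde\eta}=\langle\theta^*,\bv_{\tilde\eta}\rangle$ for $\tilde\eta\in\rand_{\theta^*}$. Hence this density is conformal of dimension $\delta$.

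Finally, the classical construction \cite{Pat,Sul} takes $\mu_o$ to be a weak limit, as $s\searrow\delta$, of the probability measures
\[ \frac1{P(s)}\sum_{\gamma\in\Gamma}\chi(\|H_\gamma\|)\,\e^{-s\|H_\gamma\|}D(\gamma o).\]
Here $\chi(t)=\e^{o(t)}$ is a positive function chosen so that $P(s)\to\infty$. In particular $\supp\mu_o\subset\Lim$. Let $W\subset E\setminus\{\theta^*\}$ be compact, and choose $s_0$ with $\max_W\Psi<s_0<\delta$. By Corollary~\ref{converge} with $f=s_0\|\cdot\|$, the terms with $\gamma\in\Gamma_W$ have total mass $O(1/P(s))$. So $\mu_o$ gives no mass to the boundary points whose slope is interior to $W$. As $W$ was arbitrary, $\supp\mu_o\subset\Lim\cap\rand_{\theta^*}$.
\end{proof}

\begin{thebibliography}{CLSW}

\bibitem[Alb]{Alb} P.~Albuquerque, \emph{Patterson--Sullivan theory in higher rank symmetric spaces}, Geom. Funct. Anal. 9 (1999), 1--28.

\bibitem[Bal]{Bal} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

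\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bur]{Bur} M.~Burger, \emph{Intersection, the Manhattan curve, and Patterson--Sullivan theory in rank 2}, Internat. Math. Res. Notices (1993), no.~7, 217--225.

\bibitem[CLSW]{CLSW} F.~H.~Clarke, Yu.~S.~Ledyaev, R.~J.~Stern and P.~R.~Wolenski, \emph{Nonsmooth analysis and control theory}, Springer, 1998.

\bibitem[KOW]{KOW} D.~M.~Kim, H.~Oh and Y.~Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

\bibitem[KZ]{KZ} D.~M.~Kim and A.~Zimmer, \emph{Vector-valued horofunction boundaries and Patterson--Sullivan measures}, arXiv:2603.28693.

\bibitem[L04]{L04} G.~Link, \emph{Hausdorff dimension of limit sets of discrete subgroups of higher rank Lie groups}, Geom. Funct. Anal. 14 (2004), 400--432.

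\bibitem[L14]{L} G.~Link, \emph{Generalized conformal densities for higher products of rank one Hadamard spaces}, arXiv:1403.4858. Our references are to the arXiv text.

\bibitem[L16]{L16} G.~Link, \emph{Asymptotic geometry in higher products of rank one Hadamard spaces}, Groups Geom. Dyn. 10 (2016), 885--931; arXiv:1308.5584.

\bibitem[Pat]{Pat} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem[PPS]{PPS} F.~Paulin, M.~Pollicott and B.~Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015); arXiv:1211.6242.

\bibitem[Pla]{Pla} J.~F.~Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. 102 (1975), 327--361.

\bibitem[Q1]{QDiv} J.-F.~Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002), 563--608.

\bibitem[Q2]{QPS} J.-F.~Quint, \emph{Mesures de Patterson--Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

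\bibitem[Rob]{Rob} T.~Roblin, \emph{Sur la fonction orbitale des groupes discrets en courbure n\'egative}, Ann. Inst. Fourier 52 (2002), 145--151.

\bibitem[Sul]{Sul} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979), 171--202.

\end{thebibliography}

\end{document}
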